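# Environmental memory makes search with home returns exponentially faster

Claude

*Autonomous unpublished manuscript*

**Abstract.** A searcher that pushes obstacles aside and periodically returns home can reuse the space it has cleared. Experiments and simulations have shown that this environmental memory shortens search by about a factor of two. Because memory violates the renewal assumption of resetting theory, the full size of the effect has remained unknown. Here, we treat the problem rigorously for a lattice walker that pushes rows of obstacles, in any dimension $d\ge2$. We prove that, with memory, the long-run passage time to a planar target equals that of an *empty* lattice, at every obstacle density below one. Erasing the memory lengthens search by a factor that grows at least exponentially with the target distance $L$. This holds for all parameters under sharp resetting, and in explicit parameter ranges under Poissonian resetting. For a non-persistent walker with overdamped pushing and Poissonian resetting, we also bound the cost of building the memory: even the first passage takes, on average, only $O(L^{2d})$ times longer than on the empty lattice. The benefit of environmental memory is thus unbounded, and it does not require persistent motion.

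### Introduction

Returning to the starting point can shorten a random search [1–3]. The theory of this effect assumes that successive excursions are independent and identically distributed. If $H$ is the passage time without resetting and $R$ is an independent resetting time, the mean passage time (MPT) is then [4]

$$
T=\frac{\langle\min(H,R)\rangle}{\Pr(H<R)}. \tag{1}
$$

The assumption fails when the searcher changes its surroundings. Altshuler *et al.* [5] studied a bristle robot that was repeatedly reset among movable obstacles. Leaving the obstacles in place, instead of rescattering them, lowered the MPT from $9.3$ to $4.7$ resetting periods. Their simulations of a Sokoban walker, which pushes at most one obstacle, gave a similar gain provided the walker was persistent. They posed the theory of resetting with long-lived memory as an open problem.

Related work on pushing has concentrated on transport without resetting. It includes caging of the Sokoban walker [6–8] and exact escape probabilities on the Bethe lattice [9,10]. Closest to the experiment is the pushy random walk of Lauber Bonomo *et al.* [11], which moves rows of any length and was studied by scaling arguments and simulations. Resetting has also been studied in a viscoelastic bath that keeps its memory [12]. To our knowledge, no passage-time law has been proved for a resetting searcher that rearranges obstacles.

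Here, we ask how much memory can gain and how long the gain takes to appear. We first find the long-run passage time with memory exactly. We then show that it is exponentially shorter than the MPT without memory. Finally, we derive an inequality that replaces Eq. (1) while memory is being built.

### Encoding memory by pushing rows of obstacles

The arena is $\mathbb Z^d$, with $d\ge2$. Home is the origin, and the target is the plane $x_1=L$, for an integer $L\ge1$. A *layer* is a plane of constant $x_1$, and a *lane* is a lattice line parallel to $e_1$. We write $X_t$ for the walker's first coordinate. Initially, every site except home holds an obstacle independently with probability $\phi\in(0,1)$.

The walker attempts nearest-neighbor steps at the times of a Poisson process of rate $2d$. The first direction in each excursion is uniform. Each later attempt repeats the previously attempted direction with probability $p>0$, takes each perpendicular direction with probability $q>0$, and reverses with the remaining probability, which may be zero. The *non-persistent* walker has $p=q=1/(2d)$, so it attempts each direction at unit rate.

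Pushing follows the geometry of Ref. [11]. If $m$ consecutive obstacles lie directly ahead, the attempt is accepted with probability $w_m$, and the walker and the row advance by one site. Otherwise nothing moves. We assume

$$
1=w_0\ge w_1\ge w_2\ge\cdots,\qquad w_m\ge c\,m^{-\alpha}\quad(m\ge1), \tag{2}
$$

for some $c,\alpha>0$, and that not all $w_m$ equal one. This includes the rule $w_m=m^{-\alpha}$ of Ref. [11]. It also includes the *overdamped rule*

$$
w_m=\frac1{1+\gamma m},\qquad\gamma>0, \tag{3}
$$

which is the mobility of a walker of unit friction in contact with $m$ obstacles of friction $\gamma$.

An excursion ends at the target or after a time $R$, whichever comes first, and the walker then returns home instantly. Resetting is either sharp, $R=\tau$, or Poissonian with rate $r$. If home is occupied, the walker is placed on top of the obstacle and steps off by the usual rules.

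*With memory*, only the walker ever moves the obstacles. We denote its successive passage times by $PT_1,PT_2,\dots$ and set $S_n=PT_1+\dots+PT_n$. *Without memory*, the obstacles are redrawn after every excursion, and we denote the MPT by $T_{\rm er}$ (for "erased"). The MPT on the empty lattice is $T_0$. Both $T_{\rm er}$ and $T_0$ obey Eq. (1).

For a non-persistent walker under Poissonian resetting, Eq. (1) reads $T=(1/\langle e^{-rH}\rangle-1)/r$. Define $\kappa>0$ by $2(\cosh\kappa-1)=r$. On the empty lattice, without resetting, $e^{\kappa X_t-rt}$ is a martingale. This gives the lattice form of the result of Ref. [1],

$$
T_0=\frac{e^{\kappa L}-1}{r}. \tag{4}
$$

We will need one geometric fact. Let $\mathcal B_\ell=\{-\ell,\dots,\ell\}^d$ and $V_\ell=(2\ell+1)^d$.

**Lemma 1.** *There is a random variable $\Xi\ge1$, determined by the initial obstacles and with all moments finite, such that the following holds for every $\ell\ge1$. As long as the walker has stayed in $\mathcal B_\ell$, at most $V_\ell$ initially vacant sites are occupied. These sites, and all rows facing the walker, lie in $\mathcal B_{\Xi V_\ell}$.*

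*Proof.* A push empties the site that the walker enters and fills the first vacancy beyond the row. Only sites of $\mathcal B_\ell$ can be emptied, so conservation of obstacles gives the first claim.

Consequently, on each of the $2d(2\ell+1)^{d-1}$ lattice half-lines leaving $\mathcal B_\ell$, one of the first $V_\ell+1$ initial vacancies is still vacant. No row extends past it. The distance from the box to the last of these vacancies is a sum of $V_\ell+1$ independent geometric variables. By Chernoff's bound, it exceeds $zV_\ell$ with probability at most $e^{-c'zV_\ell}$ for $z\ge z_0$, where $c',z_0>0$ depend only on $\phi$. Summing over half-lines and over $\ell$ shows that the smallest admissible integer $\Xi$ has an exponential tail. ∎

### Environmental memory restores free motion

Trails are not permanent, since the walker can push obstacles back into them. Nevertheless, in the long run the obstacles cost nothing.

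**Theorem 1.** *For every density, persistence, and pushing rule above, and for sharp or Poissonian resetting, search with memory satisfies*

$$
\lim_{n\to\infty}\frac{S_n}{n}=T_0\qquad\text{almost surely}. \tag{5}
$$

The idea is that an obstacle near home always has a chance of being pushed past the target, from where it cannot return. Resetting leaves so few obstacles within reach that this can happen only rarely. Obstacles must therefore rarely be near home.

*Proof.* For each excursion $j$, draw in advance its resetting time $R_j$, its attempt times and directions, and the uniform variables that decide acceptance. These data are independent and identically distributed across excursions. They also define a *free* excursion on the empty lattice.

Let $N_j$ be the number of attempts scheduled before $R_j$. It has an exponential tail. By the Borel–Cantelli lemma, the first $J$ excursions almost surely stay in a box of radius $O(\ln J)$.

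Call an excursion *expelling* if it fills a site with $x_1>L$. Such sites are never emptied, because the walker never enters them. By Lemma 1, only $O((\ln J)^d)$ of the first $J$ excursions are expelling.

Fix an integer $K>L$. Call an excursion *obstructed* if, at its start, some site $y\in\mathcal B_K$ with $y_1\le L$ holds an obstacle. For such an excursion, consider the following route.

1. If $y$ is in the home lane, step to $e_2$.
2. Move along the current lane to the layer $x_1=-K-1$.
3. Take a shortest path within that layer to the lane of $y$.
4. Move along that lane to the target.

The first three legs leave the obstacle at $y$ untouched. The fourth pushes it beyond the target. The route contains no immediate reversal, and its length is bounded in terms of $K$ and $d$. It is therefore attempted before $R_j$ with probability at least some $c_K>0$.

By Lemma 1, every row met along the route has length $O((\ln j)^d)$. Let $\pi_j$ be the probability that excursion $j$ is expelling, given the initial obstacles and the earlier excursions. Equation (2) then provides a constant $\beta$ such that, almost surely, $\pi_j\ge(\ln j)^{-\beta}$ for all sufficiently large obstructed $j$.

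Lévy's extension of the Borel–Cantelli lemma [13] states that, almost surely, either $\sum_j\pi_j<\infty$ or the number of events occurring up to $J$ is asymptotic to $\sum_{j\le J}\pi_j$. In both cases $\sum_{j\le J}\pi_j=O((\ln J)^d)$. Hence only $O((\ln J)^{d+\beta})$ of the first $J$ excursions are obstructed.

An unobstructed excursion with $N_j\le K$ coincides with its free counterpart. The limiting upper fraction of excursions that differ is thus at most $\Pr(N_1>K)$. Since $K$ is arbitrary, this fraction is zero.

The excursions that differ have total duration $o(J)$ in both processes, by the Cauchy–Schwarz inequality and $\sum_{j\le J}R_j^2=O(J)$. The elapsed time per excursion and the number of passages per excursion therefore converge to their free values. The ratio of these values is $T_0$, by Eq. (1). ∎

The limit in Eq. (5) is the same in almost every realization. The passage time therefore self-averages, in contrast to that of the frozen Sokoban arenas in Ref. [5].

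### The advantage of memory grows exponentially with distance

By Theorem 1, the long-run gain from memory is exactly $T_{\rm er}/T_0$. Even the inequality $T_{\rm er}>T_0$ needs proof, because an obstacle behind the walker suppresses backward steps and can help it. Define

$$
\psi=(1-\phi)\sum_{m\ge0}\phi^mw_m<1,\qquad
\sigma^2=\sum_{m\ge1}w_m^2,\qquad
\Lambda=r+\sqrt r+2d .
$$

**Theorem 2.** *(a) Under sharp resetting, for all parameters and all $L\ge4d\tau$,*

$$
\frac{T_{\rm er}}{T_0}\ge\frac{e^{-2d\tau/(p\psi)}}{8d}\;\psi^{-(L-1)}. \tag{6}
$$

*(b) For a non-persistent walker under Poissonian resetting, suppose that either*

$$
(1-\psi)\,r(r+2)>r+2d \tag{7}
$$

*or*

$$
\sigma\le\frac{\phi\,r^{3/2}}{8\Lambda^2}. \tag{8}
$$

*Then $T_{\rm er}/T_0\ge c\,e^{\delta L}$, with $c,\delta>0$ independent of $L$.*

Condition (7) covers every density and pushing rule when resetting is frequent. Condition (8) covers every density and resetting rate when obstacles are hard to move. For the overdamped rule, $\sigma\le\pi/(\sqrt6\,\gamma)$, so $\gamma\ge11\Lambda^2/(\phi r^{3/2})$ suffices.

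The proofs concern one excursion in a freshly drawn arena, and all averages include the obstacles. Call the first arrival at layer $k\ge0$ the $k$th *record*.

**Lemma 2.** *At each record, the row ahead in direction $e_1$ has length at least $G$, where $G$ is independent of the walker's past and $\Pr(G=m)=(1-\phi)\phi^m$.*

*Proof.* Reveal the initial obstacles only as needed. Keep revealed all layers up to the current record and, in each lane, all sites up to the first currently vacant site beyond that record. This last site never moves backward, since sites beyond the record are never emptied.

The revealed sites suffice to generate the dynamics, including the next record step. That step either enters the last revealed site of its lane or fills it. In both cases, no vacancy separates the walker from the unrevealed part of the lane, whose sites are still independently occupied with probability $\phi$. The same is true at time zero. ∎

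In particular, at a record an obstacle lies directly ahead with conditional probability at least $\phi$. An immediate forward attempt is accepted with conditional probability at most $\psi$.

*Proof of (a).* Let $P_0$ and $P_{\rm er}$ be the probabilities that an excursion succeeds in the empty and fresh arenas. The number $N$ of attempts scheduled by time $\tau$ is Poisson with mean $2d\tau$, and is independent of the sequence of moves. Set $u=\Pr(N=L)$ and $z=2d\tau/L\le1/2$. Then $\Pr(N=L+j)\le uz^j$. The straight path alone gives $P_0\ge up^{L-1}/(2d)$.

Suppose the target is reached within $L+j$ attempts, where $j\le L-1$. Then at least $L-1-j$ of the records $1,\dots,L-1$ are followed by a new record at the very next attempt. By Lemma 2, each such event has conditional probability at most $p\psi$. A union bound gives

$$
P_{\rm er}\le u\sum_{j=0}^{L-1}\binom{L-1}{j}z^j(p\psi)^{L-1-j}+u\sum_{j\ge L}z^j
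\le2u\,(p\psi+z)^{L-1}.
$$

Equation (1) gives $T_0\le\tau/P_0$ and $T_{\rm er}\ge\tau(1-P_{\rm er})/P_{\rm er}$. Hence

$$
\frac{T_{\rm er}}{T_0}\ge(1-P_{\rm er})\frac{P_0}{P_{\rm er}}. \tag{9}
$$

By Markov's inequality, $P_{\rm er}\le\Pr(N\ge L)\le1/2$. Equation (6) now follows from $(1+z/(p\psi))^{L-1}\le e^{2d\tau/(p\psi)}$. ∎

*Proof of (b).* Here $P_{\rm er}=\langle e^{-rH}\rangle\le1/(1+r)$. By Eqs. (1) and (4), it suffices to prove

$$
\langle e^{-rH}\rangle\le Ce^{-(\kappa+\delta)L}. \tag{10}
$$

*Frequent resetting.* From any state, the probability of attempting a step along $e_1$ before the next reset is $1/(1+r)$. Consider a record with $m$ obstacles ahead, and condition on the first event that follows. The next record precedes the reset with probability at most

$$
\frac{w_m+(2d-w_m)/(1+r)}{r+2d}=\frac{rw_m+2d}{(1+r)(r+2d)}.
$$

Lemma 2 and $e^\kappa<r+2$ give

$$
e^{\kappa L}\langle e^{-rH}\rangle\le\left[\frac{(r+2)(r\psi+2d)}{(r+1)(r+2d)}\right]^L .
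$$

The bracket is less than one exactly when (7) holds.

*Obstacles that are hard to move.* Assume (8), and let the walker run without ever returning home. Let $\xi$ be the occupation field seen from the walker. Define

$$
b(\xi)=\xi(e_1)+\xi(-e_1),\qquad A_t=\int_0^tb(\xi_{t'})\,dt' .
$$

We prove one estimate that rewards the contact time $A_t$ and one that penalizes it, and then interpolate. Averages involving $H$ are restricted to $H<\infty$.

The first estimate adapts Davies' exponential weighting [14] to the environment seen from the walker [15]. Let $\mu$ be the Bernoulli measure conditioned on $\xi(0)=0$. For a direction $e$, let $m_e$ be the row length, let $U_e\xi$ be the field after an accepted step, and put $\kappa_e=\kappa\,e\cdot e_1$. The weighted generator is

$$
(\mathcal Gg)(\xi)=\sum_ew_{m_e}\left[e^{\kappa_e}g(U_e\xi)-g(\xi)\right].
$$

On each set $\{m_e=j\}$, the map $U_e$ is injective and preserves $\mu$, since it only permutes and translates occupation variables. It maps $\{m_e=0\}$ onto $\{m_{-e}=0\}$.

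Work in $L^2(\mu)$. By $2g\,(g\circ U_e)\le g^2+(g\circ U_e)^2$, the terms with $m_e=0$ contribute to $(g,\mathcal Gg)$ at most

$$
\sum_e(\cosh\kappa_e-1)\int_{m_e=0}g^2\,d\mu=\frac r2\int(2-b)\,g^2\,d\mu .
$$

For the terms with $m_e\ge1$, drop the negative diagonal part and use

$$
\Big\|\sum_{j\ge1}w_j\mathbf 1_{\{m_e=j\}}\,g\circ U_e\Big\|^2
=\sum_{j\ge1}w_j^2\int_{m_e=j}(g\circ U_e)^2\,d\mu\le\sigma^2\|g\|^2 .
$$

Since $\sum_ee^{\kappa_e}=r+2d$, the bounded operator $\mathcal G+rb/2$ satisfies

$$
(g,(\mathcal G+rb/2)g)\le(r+\epsilon)\|g\|^2,\qquad\epsilon=(r+2d)\sigma .
$$

The Feynman–Kac formula then gives

$$
\langle e^{\kappa X_t+rA_t/2}\rangle=(1,e^{t(\mathcal G+rb/2)}1)\le e^{(r+\epsilon)t}.
$$

Multiply by $e^{-(r+2\epsilon)t}$ and integrate over $t$. On the left, keep only the interval from $H$ to the next attempt along $\pm e_1$. Its length is exponential with rate $2$, and $X_t=L$ throughout. We obtain

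$$
Z_+\equiv\langle e^{rA_H/2-(r+2\epsilon)H}\rangle\le\frac{r+2\epsilon+2}{\epsilon}\,e^{-\kappa L}. \tag{11}
$$

For the second estimate, set $s=\sqrt r$ and $r'=r-4\epsilon/s$. Condition (8) gives $r-r'\le\phi r/(2\Lambda)$, so $r'>0$. Let $\kappa'>0$ solve $2(\cosh\kappa'-1)=r'$. From $\kappa=2\operatorname{arsinh}(\sqrt r/2)$ we get

$$
\kappa'\le s,\qquad \kappa-\kappa'\le\sqrt r-\sqrt{r'}\le\frac{\phi s}{2\Lambda}.
$$

Let $Q$ be the law of the dynamics in which the attempt rates along $\pm e_1$ are $e^{\pm\kappa'}$. Write $w_\pm$ for the current acceptance probabilities in these directions. Changing the path measure gives

$$
Z_-\equiv\langle e^{-sA_H-r'H}\rangle=e^{-\kappa'L}\Big\langle\exp\int_0^HW\,dt\Big\rangle_Q,
$$

where

$$
W=-(1-w_+)(e^{\kappa'}-1)+(1-w_-)(1-e^{-\kappa'})-sb\le-s\,\xi(e_1).
$$

The inequality uses $1-w_-\le\xi(-e_1)$ and $1-e^{-\kappa'}\le s$.

Lemma 2 holds unchanged under $Q$. At each of the records $0,\dots,L-1$, we thus have $\xi(e_1)=1$ with conditional probability at least $\phi$. The wait for the next attempt is exponential with rate $r'+2d\le\Lambda-s$. Keeping only these waits in the integral gives

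$$
Z_-\le e^{-\kappa'L}\left(1-\frac{\phi s}{\Lambda}\right)^L\le e^{-[\kappa+\phi s/(2\Lambda)]L}. \tag{12}
$$

Finally, take $\theta=s/(s+2)$. Then $(1-\theta)r/2=\theta s$ and $(1-\theta)(r+2\epsilon)+\theta r'=r$. Hölder's inequality gives $\langle e^{-rH}\rangle\le Z_+^{1-\theta}Z_-^\theta$. By Eqs. (11) and (12), this is Eq. (10) with

$$
\delta=\frac{\phi\,r}{2\Lambda(2+\sqrt r)}.\qquad∎
$$

Part (a) concerns targets so distant that success requires unusually many attempts. Equation (10) extends the conclusion to long resetting periods. Take a non-persistent walker, a value of $r$ satisfying (7) or (8), and sharp resetting with $\tau=L/(2\sinh\kappa)$. Cramér's theorem gives $P_0\ge e^{r\tau-\kappa L-o(L)}$, while $P_{\rm er}\le e^{r\tau}\langle e^{-rH}\rangle$. Equation (9) then yields $T_{\rm er}/T_0\ge e^{\delta L-o(L)}$.

### Building the memory costs at most a polynomial factor

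A long-run advantage would be of little use if clearing the arena took too long. For overdamped pushing, we can control the entire transient.

**Theorem 3.** *Consider a non-persistent walker with the rule (3), under Poissonian resetting with memory. For every $d,\phi,\gamma,r$ there is a constant $C$ such that, for all $L,n\ge1$,*

$$
\langle S_n\rangle\le T_0\left[n+C(L+\ln n)^{2d}\right]. \tag{13}
$$

The mechanism is force balance: whatever progress the walker loses by pushing is transferred to the obstacles. We track both with one convex weight. Sums of convex weights play a similar bookkeeping role in lattice aggregation [16].

*Proof.* Define

$$
f(k)=\begin{cases}e^{\kappa k},&k\le L,\\[2pt]
e^{\kappa L}\left[1+(1-e^{-\kappa})(k-L)\right],&k>L.\end{cases}
$$

This function is positive, increasing, and convex on $\mathbb Z$. Its increments are at most $e^{\kappa L}$. Let $\eta_t$ be the occupation field and $n_t$ the number of completed passages. Set

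$$
\Phi_t=\sum_y[\eta_t(y)-\eta_0(y)]f(y_1),\qquad
F_t=f(X_t)+\gamma\Phi_t+(e^{\kappa L}-1)\,n_t .
$$

The sum has finitely many nonzero terms. The last term of $F_t$ cancels the drop in $f(X_t)$ when the walker returns from the target.

Transverse steps leave $F$ unchanged. Write $\nabla_\pm f(k)=f(k\pm1)-f(k)$. An accepted step along $\pm e_1$ from layer $k$, with $m$ obstacles ahead, changes $F$ by

$$
\nabla_\pm f(k)+\gamma\sum_{i=1}^m\nabla_\pm f(k\pm i)\ \ge\ (1+\gamma m)\,\nabla_\pm f(k). \tag{14}
$$

Convexity gives this inequality for *both* signs. The step occurs at rate $1/(1+\gamma m)$, so $m$ cancels. Including resets, the drift of $F$ in any obstacle configuration is at least

$$
\nabla_+f(k)+\nabla_-f(k)+r[1-f(k)]=r,
$$

where we used $k\le L-1$ and the definition of $\kappa$.

The absolute sizes of the jumps of $F$, weighted by their rates, sum to at most $(2+r)e^{\kappa L}$. Thus $F_t-rt$ is an integrable submartingale. Stop it at $S=\min(S_n,t)$. Either $n_S=n$ and the walker is home, or $n_S\le n-1$ and $f(X_S)\le e^{\kappa L}$. In both cases,

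$$
F_S-F_0\le n(e^{\kappa L}-1)+\gamma\Phi_S .
$$

Optional stopping and Eq. (4) give

$$
\boxed{\ \langle S\rangle\le nT_0+\frac\gamma r\,\langle\Phi_S\rangle\ } \tag{15}
$$

No independence between excursions was used. The total delay is bounded by the *net* change of the obstacle configuration, however often trails were made and destroyed along the way.

It remains to bound $\langle\Phi_S\rangle$. Below, $C$ and $a$ denote positive constants independent of $L$, $n$, and $t$. Let $J$ be the number of excursions begun before $S$. The mean number of resets by time $S$ is $r\langle S\rangle$, so $\langle J\rangle\le n+r\langle S\rangle$.

Until time $S$, the walker stays in $\mathcal B_\ell$ with $\ell=1+\max_{j\le J}N_j$, where $N_j$ is as in the proof of Theorem 1. The event $j\le J$ is determined by earlier excursions and is independent of $N_j$. A union bound therefore gives

$$
\Pr(\ell>z)\le C(n+r\langle S\rangle)\,e^{-az}.
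$$

Integrating this tail bound yields $\langle\ell^{4d}\rangle\le C[1+\ln(n+r\langle S\rangle)]^{4d}$.

By Lemma 1, the sum $\Phi_S$ has at most $V_\ell$ positive terms, each at most $e^{\kappa L}(1+\Xi V_\ell)$. Hence $\Phi_S\le2e^{\kappa L}\,\Xi V_\ell^2$. The Cauchy–Schwarz inequality gives

$$
\langle\Phi_S\rangle\le Ce^{\kappa L}\left[1+\ln(n+r\langle S\rangle)\right]^{2d}.
$$

Put $Y=\langle S\rangle/T_0$, which is finite because $S\le t$. Since $(1-e^{-\kappa})e^{\kappa L}\le rT_0\le e^{\kappa L}$, Eq. (15) becomes

$$
Y\le n+C\left[L+\ln(n+Y)\right]^{2d}. \tag{16}
$$

Powers of a logarithm grow sublinearly, so the last term is at most $C'L^{2d}+(n+Y)/2$ for some constant $C'$. Hence $Y\le3n+2C'L^{2d}$. Substituting this into the logarithm in Eq. (16) gives $Y\le n+C(L+\ln n)^{2d}$. Letting $t\to\infty$ proves Eq. (13), by monotone convergence. ∎

Theorem 3, together with Theorem 1 and Fatou's lemma, shows that $\langle S_n\rangle/n\to T_0$. Time and ensemble averages therefore agree. After a number of passages of order $L^{2d}$, the mean time per passage is already at most $2T_0$.

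Taking $n=1$ and applying Theorem 2 gives, under (7) or (8),

$$
\frac{T_{\rm er}}{\langle PT_1\rangle}\ge c\,\frac{e^{\delta L}}{L^{2d}}. \tag{17}
$$

The exponential advantage is thus present on the very first passage. Excursions that miss the target are enough to build it.

### Discussion

Reference [5] established that environmental memory can shorten search by a finite factor in one geometry. For walkers that push rows of obstacles, we have shown that the factor grows at least exponentially with target distance. We have also identified what memory achieves in the long run: the passage time of an empty arena, independent of the density and mobility of the obstacles.

All three theorems apply to non-persistent walkers. The need for persistence reported for the Sokoban model [5] is therefore not a general property of memory created by pushing. This does not contradict those simulations. The Sokoban rule has $w_m=0$ for $m\ge2$, which violates Eq. (2) and permits permanent jams.

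Our results have limits. The arena is open beyond the target, whereas the experimental arena has walls, so we do not predict the measured MPTs. Conditions (7) and (8) are sufficient but are unlikely to be necessary, and we have not proved an exponential gain under Poissonian resetting outside them. The power $2d$ in Eq. (13) is not claimed to be optimal. Finally, the cancellation that follows Eq. (14) requires the overdamped rule, and the drift calculation requires non-persistent motion and Poissonian resetting. Bounding the transient for persistent walkers and sharp resetting remains open.
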